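# Two's a Crowd: The Slutsky Restrictions of the Collective Model without Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard differential test of household efficiency asks whether a couple's Slutsky matrix is symmetric up to a term of rank one. We show that efficiency does not imply this condition. Take a smooth couple in which one spouse's expenditure rises with household income. Every demand function $C^1$-close to theirs is exactly the demand of an efficient couple, and every finite sample from it is reproduced by a smooth couple. We then derive the restriction that efficiency does impose. With $H$ members, the Slutsky matrix must be rationalisable on sets of codimension at most $2H-2$, which may be fractal, and the strict form of this inequality is locally sufficient. In particular, a smooth three-person household with a negative definite Slutsky matrix is locally indistinguishable from a couple.

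**JEL Codes:** C14, D11, D13

**Keywords:** Collective Model, Slutsky Matrix, Revealed Preference, Integrability, Sharing Rule, Preference Stability

## 1 Introduction

Statements about individual welfare usually have to be made from data on households. The collective model makes this possible by assuming that households allocate resources efficiently, so much depends on what efficiency implies for observed demand.

The accepted answer is a rank condition. Browning and Chiappori (1998) show that the Slutsky matrix of a couple is symmetric and negative up to a term of rank one. Chiappori and Ekeland (2006) show that, with $H$ members, the same condition with rank $H-1$ is necessary and locally sufficient. It is used to test efficiency and to count decision makers (Dauphin et al., 2011). Hubner (2026) sharpens it to obtain a restriction for preference stability between singles and couples.

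These results assume that individual demands and the sharing of resources are differentiable. Neither is observed. For a single consumer the issue does not arise, because any smooth demand that comes from utility maximisation has a symmetric Slutsky matrix. In this paper we ask the corresponding question for households. If observed demand is smooth and the household is efficient, what must its Slutsky matrix satisfy?

First, it need not satisfy the rank condition. The demand functions of efficient couples contain an open set, globally on a compact box of budgets (Theorem 1). This holds with private goods and egoistic, convex preferences. The sharing rule we construct need not be continuous, but any finite set of budgets is also fitted exactly by a couple whose individual demands and sharing rule are smooth. Assuming smoothness therefore gives a test no power against these demands.

Second, we find the condition that takes its place (Theorem 2). The smooth theory requires the Slutsky matrix to be rationalisable on a *subspace* of codimension $H-1$. Efficiency requires this only on *sets* of codimension $2H-2$. That condition is necessary, and its strict form is locally sufficient. Only the critical case is left open. As a consequence, the rank condition can overstate the number of decision makers by a factor of almost two.

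Our results connect the differential approach with the revealed preference approach of Cherchye, De Rock and Vermeulen (2007, 2011), which characterises finite data sets. The latter is known to reject models that local conditions cannot (see also Cherchye, De Rock and Platino, 2013). We establish a gap in the other direction, which no amount of finite data closes. Chiappori and Rochet (1987) show that smoothness adds almost nothing to the finite-data restrictions on one consumer. Varian (1988) shows that an unobserved quantity of one good can rationalise any finite data set. We use transfers between spouses in a similar way, but ours must stay small and serve a continuum of budgets at once.

The closest mathematical work concerns functions with a prescribed gradient. Building on Alberti (1991), Balogh (2003) constructs $C^{1,1}$ surfaces that are tangent to a non-integrable plane field on sets of almost full dimension, and shows that $C^2$ surfaces are much more rigid. Alberti, Massaccesi and Merlo (2025) refine these results. We borrow their idea of correcting a gradient on successively smaller cubes. Our problem requires a whole nested family of convex indifference surfaces, whose tangency sets account for every budget while the members' expenditures add up.

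Section 2 gives an example and sets out the model. Section 3 shows that the rank condition is not implied by efficiency. Section 4 gives the characterisation and its consequences for counting decision makers and for preference stability. Proofs are collected in Appendix A.1.

## 2 Efficient Households

### A Couple with Five Goods

Five is the smallest number of goods at which the rank condition restricts a couple. Let one good be the numeraire, and let demand for the other four be
$$x(p,w)=x_0-(p-p_0)+\varepsilon J(p-p_0), \tag{1}$$
where $J$ is antisymmetric and invertible. For $\varepsilon\ne0$ the asymmetry of the Slutsky matrix has rank four, so the smooth theory calls for three decision makers.

Informally, here is why two are enough. Let Baucis consume all of the four goods, and let her share the numeraire with Philemon. Her choices threaten to form revealed preference cycles. However, two observations whose prices are a distance $r$ apart conflict only by an amount of order $r^2$. A transfer of that size from Philemon places them on different indifference surfaces and removes the conflict.

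Now divide prices into cubes of side $N^{-j}$, for $j=1,2,\dots$, and label the cubes so that neighbours have different labels. Philemon pays an amount of order $N^{-2j}$ that records the label at level $j$. The sum of these payments is bounded. Cubes with different labels are separated by the payments. Cubes with the same label are far enough apart for the substitution effect to outweigh a small asymmetry. Section 3 turns this outline into a proof that also allows for income effects.

### Model

There are $L=n+1$ private goods, and good $0$ is the numeraire. A budget is $b=(p,w)\in\mathbb R^n_{++}\times\mathbb R_{++}$. A demand function $x(b)\in\mathbb R^n$ lists the other goods, so numeraire demand is $w-p\cdot x(b)$. It is *interior* if all $L$ quantities are positive. Its Slutsky matrix is
$$S=D_px+(\partial_wx)\,x^\top .$$
Definiteness of a matrix always refers to its quadratic form.

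**Assumption 1 (Preferences).** *Each member's utility $U:\mathbb R^L_+\to\mathbb R$ is continuous, strictly increasing and quasi-concave. On each bounded set there is $c>0$ such that $U(X+a\mathbf 1)\ge U(X)+ca$ for $0\le a\le1$.*

The last requirement says that marginal utility does not vanish. It holds if $U$ is concave, or continuously differentiable with a positive gradient.

**Definition 1 (Collective Rationality).** *A demand function is $H$-rationalisable on a set of budgets if there are $H$ utilities satisfying Assumption 1 with the following property. At each budget, the household's bundle is a sum of $H$ non-negative bundles, each of which maximises its owner's utility among bundles that cost no more.*

Such allocations are Pareto efficient by the first welfare theorem. The costs $w^i(b)$ of the bundles form the *sharing rule*.

For the smooth model, let $K$ be a compact box of budgets. Let $P\subset\mathbb R^n_{++}$ be a compact box containing the prices of $K$ in its interior.

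**Definition 2 (Regular Households).** *A function $e(p,u)$ on $P\times\mathcal U$, with $\mathcal U$ a compact interval, is regular if it is $C^\infty$, $D^2_pe$ is negative definite, $\partial_ue>0$, and the bundle $(e-p\cdot\nabla e,\nabla e)$ is strictly positive. A household is regular on $K$ if its members have regular expenditure functions $e_i$, and its sharing rule is $C^\infty$ with $w^i(b)\in e_i(p,\operatorname{int}\mathcal U_i)$.*

Here and below $\nabla$ is the gradient in prices. For a regular household, the chain rule gives the decomposition of Browning and Chiappori:
$$S=\sum_{i=1}^HS_i+R,\qquad\operatorname{rank}R\le H-1, \tag{2}$$
where the individual Slutsky matrices $S_i$ are symmetric and negative definite. By the *rank condition* we mean its consequence $\operatorname{rank}(S-S^\top)\le2H-2$, which has content when $L\ge2H+1$.

**Definition 3 (Regular Samples).** *Given $H$, a demand function has regular samples on $K$ if, on every finite subset of $K$, it coincides with the demand of some $H$-member household that is regular on $K$.*

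## 3 Efficiency without the Rank Condition

We first describe how the choices of one member can be perturbed without losing rationality. We then show that transfers within the household create the room needed for such perturbations.

### Transfers as Labels

The first lemma combines the construction of Afriat (1967) with the extension formula of McShane (1934).

**Lemma 1 (Afriat Inequalities with Slack).** *Let $e$ be regular on $P\times\mathcal U$, and let $\gamma>0$ be sufficiently small, depending only on $e$ and its domain. For $t$ in any index set $T$, let $(p_t,u_t)$ be an interior point of $P\times\mathcal U$, and let $A_t$ be an affine function with $|A_t|\le\gamma$ on $P$ and $|\nabla A_t|\le\gamma$. Put $\rho_{st}=|p_s-p_t|^2+|u_s-u_t|$. Suppose that, for some finite $C$ and all $s,t$,*
$$A_s(p_s)-A_t(p_s)\le\gamma\rho_{st},\qquad|\nabla A_s-\nabla A_t|^2\le C\rho_{st}. \tag{3}$$
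*Then there is a utility satisfying Assumption 1 whose unique demand at prices $p_t$ and expenditure $e(p_t,u_t)+A_t(p_t)$ is $\nabla e(p_t,u_t)+\nabla A_t$, for every $t$. Its expenditure function is within $O(\gamma)$ of $e$ on $P\times\mathcal U$, and can be taken regular if $T$ is finite.*

Two perturbations may thus disagree if either their prices or their utility levels are far enough apart. The next lemma chooses a transfer $y$ that keeps utility levels apart whenever prescribed labels differ.

**Lemma 2 (Encoding).** *Let $\lambda\ge1$ and $M>0$. Let $Y\ge1$, $\beta=\lceil4\lambda^2Y\rceil$ and $N\ge\beta$ be integers, and put $h_j=MN^{-2j}$. For each $t\in T$, let labels $\ell_1(t),\ell_2(t),\ldots\in\{0,\dots,Y-1\}$ be given, together with a function $V_t:[0,M]\to\mathbb R$ whose difference quotients lie in $[1/\lambda,\lambda]$. Then there are digits $\sigma_j(t)\in\{0,\dots,\beta^2-1\}$ such that $y_t=\sum_{j\ge1}\sigma_j(t)h_j\in[0,M]$ and $u_t=V_t(y_t)$ satisfy*
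$$|u_s-u_t|<h_k\ \Longrightarrow\ \ell_j(s)=\ell_j(t)\text{ for }j\le k,\quad\sigma_j(s)=\sigma_j(t)\text{ for }j<k/2 .$$
*Moreover, $\sum_{j\ge k/2}\sigma_j(t)h_j\le2\beta^2MN^{-k}$.*

The conclusion about $\sigma_j$ is what handles income effects. A member's utility, known to precision $r^2$, reveals the transfer to precision $r$. Together with prices, it then reveals household income to that precision as well.

### An Open Set of Collective Demands

**Theorem 1 (Openness).** *Let $H\ge2$, and let $\bar x$ be the demand of a regular $H$-member household on $K$ whose sharing rule satisfies $\partial_w\bar w^H>0$. There is $\varepsilon>0$ such that every demand function $x$ with*
$$\sup_K|x-\bar x|+\operatorname{Lip}(x-\bar x)\le\varepsilon$$
*is $H$-rationalisable on $K$ and has regular samples. Members $1,\dots,H-1$ keep their preferences. The changes in the sharing rule and in the expenditure function of member $H$ can be made uniformly small by reducing $\varepsilon$.*

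Every regular unitary demand qualifies as $\bar x$: give each member the expenditure function $e/H$ and the share $w/H$. In particular, for small $\varepsilon$, demand (1) is that of a couple near any budget at which it is interior, although it violates the rank condition everywhere.

**Corollary 1 (No Power).** *Let $L\ge2H+1$. Among the $C^1$ demands in the interior of this neighbourhood, those that violate the rank condition form an open and dense set in the $C^1$ topology. Suppose that the distribution of the data depends on the household only through its demand at finitely many given budgets. Then a test that has level $\alpha$ under every regular $H$-member household rejects each of these demands with probability at most $\alpha$.*

This covers data with measurement error and any sample size. Decomposition (2) is correct under its hypotheses. But any power against these alternatives has to come from further restrictions, such as a functional form or quantitative bounds on derivatives.

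## 4 What Efficiency Does Restrict

Theorem 1 does not say that the model is empty. In this section we attach a number to each Slutsky matrix that determines, apart from a critical case, how many members are needed.

### Rational Sets

**Definition 4 (Rational Codimension).** *Given an $n\times n$ matrix $S$, a finite set $Z\subset\mathbb R^n$ is $S$-rational if there are numbers $f(z)$ with*
$$f(z)\le f(z')+Sz'\cdot(z-z')\qquad\text{for all }z,z'\in Z. \tag{4}$$
*Let $\nu(S,N)$ be the largest size of an $S$-rational subset of $[0,N]^n$ whose points are at distance at least one from each other. The rational codimension of $S$ is*
$$\kappa(S)=n-\limsup_{N\to\infty}\frac{\log\nu(S,N)}{\log N}.$$

Condition (4) says that a quasi-linear consumer could display the demand $z\mapsto Sz$ on the price changes in $Z$. Equivalently, $-S$ is cyclically monotone on $Z$ (Rockafellar, 1966). It is preserved by translating and dilating $Z$. The number $\kappa(S)\in[0,n]$ counts the price dimensions that must be given up before one consumer can explain the rest. It need not be an integer.

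**Theorem 2 (Characterisation).** *Let $H\ge2$. Let $x$ be $C^1$ and interior near $b_0$, with Slutsky matrix $S$ at $b_0$.*

*(i) If $x$ is $H$-rationalisable near $b_0$, then $\kappa(S-\theta I)\le2H-2$ for every $\theta>0$.*

*(ii) If $\kappa(S+\theta I)<2H-2$ for some $\theta>0$, then on a box around $b_0$ the demand $x$ is $H$-rationalisable and has regular samples.*

The terms $\pm\theta I$ play the role of the distinction between semi-definite and definite in consumer theory. The factor two comes from the scaling in our example. A transfer of size $r^2$ separates prices that are $r$ apart, so each of the $H-1$ free shares absorbs two price dimensions.

Part (ii) uses the Slutsky matrix at one budget only. In contrast with the unitary model (Hurwicz and Uzawa, 1971), no differential equation has to hold on a neighbourhood.

### Counting Decision Makers

The following bounds make the theorem usable. We call $S$ symmetric on a subspace if $Sz\cdot z'=Sz'\cdot z$ for all $z,z'$ in it.

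**Proposition 1 (Bounds).**

*(i) If $S$ is symmetric and negative semi-definite on a subspace of codimension $k$, then $\kappa(S)\le k$.*

*(ii) If $S$ is negative definite, and symmetric on a subspace of codimension $k\ge1$, then $\kappa(S)<k$.*

*(iii) $\kappa(S)$ is at least the number of positive eigenvalues of $S+S^\top$.*

*(iv) If $J$ is antisymmetric of rank $2k$, then $\kappa(J-\theta I)\to k$ as $\theta\downarrow0$.*

**Corollary 2 (Number of Members).** *Let $H\ge2$.*

*(i) The demand of a regular household with at most $2H-2$ members is locally $H$-rationalisable. So is that of a regular household with $2H-1$ members, wherever $S$ is negative definite.*

*(ii) All interior $C^1$ demands with negative definite Slutsky matrix are locally $H$-rationalisable if and only if $L\le4H-2$.*

*(iii) If an interior $C^1$ demand is locally $H$-rationalisable, then $S+S^\top$ has at most $2H-2$ positive eigenvalues.*

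A couple can therefore locally imitate any regular three-person household with a negative definite Slutsky matrix, however large its asymmetry. With five or six goods, it can locally produce every demand with a negative definite Slutsky matrix. From seven goods onwards, an asymmetry of rank six or more refutes the model if it is large enough relative to the substitution effects.

### Preference Stability

Browning, Chiappori and Lewbel (2013) assume that spouses have the preferences of singles, and Hubner (2026) tests this. Under that hypothesis, individual demand functions are observable, and so is their smoothness. This is enough to restore the rank condition, with no assumption on how resources are shared.

**Proposition 2 (Smooth Members).** *Suppose that a $C^1$ demand is $H$-rationalised on an open set by members with $C^1$ demand functions and an arbitrary sharing rule with positive shares. Then $S-\sum_iS_i(p,w^i)$ has rank at most $H-1$ at almost every budget, and the rank condition holds at every budget.*

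The restriction in Hubner (2026, Lemma 3) thus holds almost everywhere without a differentiable sharing rule. Proposition 2 also shows that Theorem 1 cannot be obtained with every member smooth. One non-smooth member is both necessary and enough.

## 5 Conclusion

The rank condition is a joint consequence of efficiency and of the smoothness of objects that household data do not reveal. Efficiency alone admits an open set of demands, and no finite sample separates them from smooth collective behaviour. What remains locally is an inequality, with threshold $2H-2$.

Three limits should be noted. We do not settle the critical case between the two parts of Theorem 2. Its necessity part concerns private goods and Assumption 1, whereas our constructions apply equally to any broader model that contains this one. Finally, we do not consider distribution factors, which yield restrictions of a different kind.

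## A.1 Proofs

The letters $c$ and $C$ denote positive constants that may change from line to line.

### Proof of Lemma 1

Define
$$E_t(p,u)=e(p,u)+A_t(p)+2\gamma|p-p_t|^2+2\gamma|u-u_t|,\qquad\hat e=\inf_tE_t .$$
The value, price gradient, price Hessian and $u$-slopes of each $E_t$ are within $O(\gamma)$ of those of $e$. For small $\gamma$, the function $\hat e$ is therefore Lipschitz, concave in $p$, and has $u$-slopes bounded above and away from zero. At every $(p,u)$, a limit of $\nabla E_t$ along a minimising sequence is a supergradient $\xi$ of $\hat e(\cdot,u)$ for which $(\hat e-p\cdot\xi,\xi)$ is a positive bundle.

Extend $\hat e$ to all $u\in\mathbb R$ with slope one outside $\mathcal U$, and let $\hat v(p,\cdot)$ be its inverse in $u$. Put
$$U(X_0,X')=\min_{q\in P}\hat v(q,X_0+q\cdot X').$$
Then $U(X)\ge u$ if and only if $X_0+q\cdot X'\ge\hat e(q,u)$ for all $q\in P$. With the bounds on slopes, this shows that $U$ satisfies Assumption 1. It also shows that $U$ has expenditure function $\hat e$ on $P\times\mathcal U$. The optimal bundles at the budget $(p,\hat e(p,u))$ are exactly the non-negative bundles $(\hat e-p\cdot\xi,\xi)$ with $\xi$ a supergradient.

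By (3), for $q$ near $p_s$ and every $t$,
$$E_t(q,u_s)-e(q,u_s)-A_s(q)\ge\gamma\rho_{st}-(\sqrt C+4\gamma)\sqrt{\rho_{st}}\,|q-p_s|\ge-C'|q-p_s|^2 .$$
For $t=s$ the left side equals $2\gamma|q-p_s|^2$. Hence $\hat e(\cdot,u_s)$ is differentiable at $p_s$, with the same value and gradient as $e(\cdot,u_s)+A_s$. This gives the stated unique demand.

Now let $T$ be finite. By (3), indices with the same $(p_t,u_t)$ have the same $A_t$, so we may take these points to be distinct. Then $E_s$ is strictly the smallest function at $(p_s,u_s)$. This remains true if $|u-u_t|$ is replaced by $\sqrt{(u-u_t)^2+a^2}-a$ with $a>0$ small.

Replace the minimum on $\mathbb R^T$ by its convolution with a smooth, even probability density of small support. The convolved function is concave, and its gradient is a probability vector. It equals the smallest coordinate wherever that coordinate is below the others by a small margin. The resulting $\hat e$ is smooth, and its value and first derivatives are within $O(\gamma)$ of those of $e$. Its price Hessian is bounded above by a convex combination of those of the $E_t$. It is therefore regular, and it equals the smoothed $E_s$ near $(p_s,u_s)$. Define $U$ from it as before. ∎

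### Proof of Lemma 2

For any digits and any $j\ge0$,
$$0\le\sum_{l>j}\sigma_lh_l\le\frac{\beta^2-1}{N^2-1}\,h_j\le h_j . \tag{5}$$
This gives $y_t\in[0,M]$ and the last claim of the lemma.

Fix $t$. We choose the $\sigma_j$ recursively. Put $g_1=0$, and once $\sigma_l$ is chosen, let $g_{2l},g_{2l+1}$ be its two digits in base $\beta$. At step $j$, the number
$$\mu_j=\beta\ell_j+g_j\in\{0,\dots,\beta Y-1\}$$
is thus already known. As $\sigma$ runs from $0$ to $\beta^2-1$, the quantity
$$V_t\Big(\sum_{l<j}\sigma_lh_l+\sigma h_j\Big)\Big/(\lambda h_j)$$
increases in steps of at most one, and by at least $(\beta^2-1)/\lambda^2\ge3\beta Y$ in total. We can therefore choose $\sigma_j$ to place it in $[3\mu_j,3\mu_j+1]+3\beta Y\mathbb Z$. By (5),
$$u_t/(\lambda h_j)\in[3\mu_j,3\mu_j+2]+3\beta Y\mathbb Z .$$

For different values of $\mu_j$, these sets are at distance at least one. Hence $|u_s-u_t|<h_k$ implies $\mu_j(s)=\mu_j(t)$ for all $j\le k$. These numbers determine $\ell_j$ for $j\le k$, and $\sigma_l$ whenever $2l+1\le k$. ∎

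### Proof of Theorem 1

Write $e=e_H$ and $\omega=\bar w^H$. Let $v(p,\cdot)$ be the inverse of $e(p,\cdot)$, and let $x^i$ be the Marshallian demand of member $i$. Fix $\gamma$ as in Lemma 1. Choose $\lambda$ so that the income derivative of $v$ lies in $[1/\lambda,\lambda]$, and put $Y=2^{n+1}$ and $N=\beta$.

Let $\delta>0$ be small, and set $\varepsilon=M=\delta^2$ and $\delta_j=\delta N^{-j}$, so that $h_j=\delta_j^2$. Constants below do not depend on $\delta$ or $x$.

*Step 1: Transfers.* The cubes of level $j\ge1$ are the half-open cubes of the lattice $\delta_j\mathbb Z^{n+1}$. Let $\ell_j(b)$ record the lattice index, modulo $2$, of the cube containing $b$. Distinct cubes of level $j$ with the same label are at distance at least $\delta_j$. Apply Lemma 2 with $V_b(y)=v(p,\omega(b)+y)$. This gives $y_b\in[0,\delta^2]$ and $u_b$ with
$$e(p,u_b)=\omega(b)+y_b. \tag{6}$$

*Step 2: The required correction.* For $|y|,|a|\le\delta^2$, define
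$$F(b,y,a)=x(b)-\bar x(b)+\big[x^H(p,\omega)-x^H(p,\omega+y)\big]+\big[x^1(p,\bar w^1)-x^1(p,\bar w^1-y-a)\big].$$
Then $|F|\le C\delta^2$. Moreover, $F$ is $C\delta^2$-Lipschitz in $b$ and $C$-Lipschitz in $(y,a)$. We seek affine functions $A_b$ with
$$\nabla A_b=F\big(b,y_b,A_b(p)\big). \tag{7}$$
Suppose member $H$ spends $e(p,u_b)+A_b(p)$ and demands $\nabla e(p,u_b)+\nabla A_b$. Suppose member $1$ spends $\bar w^1-y_b-A_b(p)$, and the others keep their shares. By (6) and (7), expenditures then sum to $w$ and demands sum to $x(b)$.

*Step 3: Construction.* In each cube that meets $K$, choose one point of $K$. Given $b$, let $b_j=(p_j,w_j)$ be the point chosen in its cube of level $j$, and let $y_j=\sum_{l<j/2}\sigma_l(b)h_l$. Then $|b-b_j|\le C\delta_j$ and $|y_b-y_j|\le C\delta\delta_j$. Define
$$a_1=0,\qquad F_j=F(b_j,y_j,a_j),\qquad a_{j+1}=a_j+F_j\cdot(p_{j+1}-p_j).$$
By induction, $|a_j|\le C\delta^3\le\delta^2$, so the recursion is well defined. With $F_0=0$, the bounds on $F$ give $|F_j-F_{j-1}|\le C\delta\delta_j$ for all $j\ge1$.

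Put $A_{b,0}=0$ and $A_{b,j}(q)=a_j+F_j\cdot(q-p_j)$. Then
$$A_{b,j}(q)-A_{b,j-1}(q)=(F_j-F_{j-1})\cdot(q-p_j).$$
Hence $A_{b,j}$ converges to an affine function $A_b$, with $A_b(p)=\lim a_j$. It satisfies (7), and both its slope and its values on $P$ are $O(\delta^2)$. Summing over $j\ge k$ gives
$$|A_b(q)-A_{b,k-1}(q)|\le C\delta\delta_k(|q-p|+\delta_k),\qquad|\nabla A_b-\nabla A_{b,k-1}|\le C\delta\delta_k. \tag{8}$$

*Step 4: Verification of (3).* Take budgets $s\ne t$. Let $k$ be the first level at which they lie in different cubes or differ in some $\sigma_l$ with $l<k/2$. Then $A_{s,k-1}=A_{t,k-1}$. We claim that
$$\rho_{st}\ge c\delta_k^2. \tag{9}$$
This is clear if $|u_s-u_t|\ge\delta_k^2$. Otherwise, Lemma 2 shows that $s$ and $t$ have the same label at level $k$ and the same $\sigma_l$ for $l<k/2$. Their cubes must then differ, so $|s-t|\ge\delta_k$. Also $|y_s-y_t|\le C\delta\delta_k$. By (6),
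$$|\omega(s)-\omega(t)|\le C(|p_s-p_t|+\delta\delta_k).$$
Since $\partial_w\omega\ge c$ on the box $K$, the same bound holds for $|w_s-w_t|$. Thus $\delta_k\le C(|p_s-p_t|+\delta\delta_k)$. For small $\delta$ this gives $|p_s-p_t|\ge c\delta_k$, which proves (9).

By (8) and (9), we have $|A_s(p_s)-A_t(p_s)|\le C\delta\rho_{st}$ and $|\nabla A_s-\nabla A_t|^2\le C\rho_{st}$. For small $\delta$, Lemma 1 now supplies the preferences of member $H$, and Step 2 shows that $x$ is $H$-rationalisable. Both $\gamma$ and $\delta$ can be taken as small as we wish, which gives the last claim.

*Step 5: Finite samples.* For a finite $T\subset K$, Lemma 1 makes member $H$ regular. At the points of $T$, the shares differ from $\bar w^i$ by amounts that are $O(\delta^2)$ and sum to zero. Extend these differences to $K$ with smooth bump functions that take values in $[0,1]$ and have disjoint supports. For small $\gamma$ and $\delta$, all shares remain in the ranges required by Definition 2. The resulting household is regular and has demand $x$ on $T$. ∎

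### Proof of Corollary 1

Violating the rank condition at some budget is an open property in $C^1$. For density, note that $n\ge2H$, so there is an antisymmetric $J$ of rank $2H$. Fix a budget $(p_*,w_*)$. Adding $aJ(p-p_*)$ to a demand function adds $2aJ$ to $S-S^\top$ at that budget. Some minor of order $2H$ is then a non-zero polynomial in $a$, so the rank condition fails for all small $a\ne0$.

Since each demand in the neighbourhood has regular samples, its data have the same distribution as those of some regular household. The bound on power follows. ∎

### Proof of Theorem 2(i)

*Step 1: Approximate Afriat inequalities.* On a compact neighbourhood of $b_0$, the members' bundles $X^i(b)$ and their utilities $u^i(b)$ are bounded. Suppose that $|u^i(s)-u^i(t)|\le\eta$ for all $i$, with $\eta$ small. By Assumption 1, $X^i(t)+(2\eta/c)\mathbf 1$ is strictly preferred to $X^i(s)$, so it costs more at prices $p_s$. Summing over members, and writing $x_t=x(t)$, we obtain
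$$w_s\le w_t+x_t\cdot(p_s-p_t)+C_0\eta. \tag{10}$$

Fix $\theta>0$ and an integer $N\ge2$. Let $K$ be a cube of side $\delta$ around $b_0$, with $\delta$ small depending on $N$. Divide its prices into cubes of side $\delta N^{-j}$ at each level $j\ge0$. Given $k$, put $\eta=\delta^2N^{-2k}$. Partition $K$ into at most $C\eta^{-H}$ classes, on each of which every $u^i$ varies by at most $\eta$. Then (10) holds within each class.

*Step 2: A class meets few cubes.* Fix a class and a price cube of level $j<k$, with side $r$. Consider budgets $s,t$ of the class with prices in this cube. Using (10) in both directions gives
$$w_s-w_t=x(b_0)\cdot(p_s-p_t)+O(\delta r).$$
Since $x$ is $C^1$, it follows that $x_s-x_t=S(p_s-p_t)+o(1)\,r$. Here $o(1)\to0$ as $\delta\to0$, uniformly in $j$, $k$, the class and the cube.

Fix one such budget $a$, and put
$$z_s=(N/r)(p_s-p_a),\qquad f_s=(N/r)^2(w_s-x_a\cdot p_s).$$
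Because $\eta\le(r/N)^2$, inequality (10) gives, for $\delta$ small depending on $N$,
$$f_s\le f_t+Sz_t\cdot(z_s-z_t)+C_0+1 .$$
Choose $G\ge1$ with $\theta G^2/2\ge C_0+1$. The numbers $f_s-\theta|z_s|^2/2$ show that any $G$-separated set of points $z_s$ is $(S-\theta I)$-rational. It therefore has at most $\nu=\nu(S-\theta I,N)$ elements.

Taking a maximal such set, we see that the prices of the class meet at most $C_\theta\nu$ of the subcubes of level $j+1$, where $C_\theta$ does not depend on $N$. By induction, they meet at most $(C_\theta\nu)^k$ cubes of level $k$.

*Step 3: Counting.* Consider the budgets in $K$ whose price is the centre of a cube of level $k$ and whose income lies on a grid of spacing $2C_0\eta$. There are at least $c\delta N^{nk}/\eta$ of them. By (10), no class contains two with the same price. Hence
$$c\delta N^{nk}/\eta\le C\eta^{-H}(C_\theta\nu)^k .$$
Take $k$-th roots and let $k\to\infty$. This gives $C_\theta\,\nu(S-\theta I,N)\ge N^{n-2H+2}$ for every $N$, as required. ∎

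### Proof of Theorem 2(ii)

Put $m=H-1$ and $x_0=x(b_0)$. Rename $\theta$ so that $S''=S+2\theta I$ has $\kappa(S'')<2m$, and put $S'=S+\theta I$. Parameters will be fixed in the order $\gamma,G,N,M,\varepsilon,\delta$.

*Step 1: A colouring.* Take a $1$-separated $S''$-rational subset of $[0,N']^n$ of maximal size, with $N'$ an integer, and dilate it by a large fixed integer $G_0$. Let $f_0$ satisfy (4) for $S''$ on the dilated set. Round each point $z$ down to a lattice point $d=z+r$, and put
$$f(d)=f_0(z)+S''z\cdot r-\theta|d|^2/2 .$$
For two distinct points,
$$f(d)-f(d')-S'd'\cdot(d-d')\le S''(z-z')\cdot r-S''r'\cdot(d-d')-\tfrac\theta2|d-d'|^2 .$$
The right side is negative if $G_0$ is large. Hence, for some $\eta\in(0,1)$ and arbitrarily large $N=G_0N'+1$, the grid $\mathcal D=\{0,\dots,N-1\}^n$ has an $S'$-rational subset with at least $N^{n-2m+2\eta}$ points.

Translate this subset by a uniformly random vector in $\{1-N,\dots,N-1\}^n$. A given grid point is covered with probability at least $2^{-n}N^{-2m+2\eta}$. With $\chi=\lfloor N^{2m-\eta}\rfloor$ independent translates, the expected number of uncovered points is at most $N^n\exp(-cN^\eta)<1$ for large $N$.

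We can thus colour $\mathcal D$ with $\chi$ colours and find $f:\mathcal D\to\mathbb R$ such that
$$f(d)\le f(d')+S'd'\cdot(d-d')\quad\text{whenever $d$ and $d'$ have the same colour}. \tag{11}$$
Subtracting a constant on each colour class, we may assume that $|f|\le CN^2$.

*Step 2: Rescaling.* With $z=p-p_0$, give every member the function
$$e(p,u)=u+\big(w_0+x_0\cdot z-\theta|z|^2/2\big)/H .$$
It is regular on a small box around $(p_0,0)$. Fix $\gamma$ as in Lemma 1.

Let $\zeta_*=(\frac12,\dots,\frac12)$. Parametrise a neighbourhood of $b_0$ by $t=(\zeta,\omega)\in[0,1]^{n+1}$, where
$$z=\delta(\zeta-\zeta_*),\qquad w=w_0+x_0\cdot z+\varepsilon\delta(\omega-\tfrac12).$$
Define $R$ by $x=x_0-\theta z+\delta(S'\zeta+R(t))$. Then $\partial_\omega R=\varepsilon\partial_wx$, and $D_\zeta R\to0$ uniformly as $\delta\to0$. For $\varepsilon$ and $\delta$ small depending on $N$, we have $\operatorname{Lip}R\le1/N$ and $|R|\le C$.

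Put $\Lambda=\varepsilon/\delta$. We shall construct affine functions $A^i_t$ and numbers $u^i_t$ with
$$\sum_i\nabla A^i_t=S'\zeta+R(t),\qquad\sum_i\big(u^i_t+A^i_t(\zeta)\big)=\Lambda(\omega-\tfrac12)+\tfrac\theta2|\zeta-\zeta_*|^2, \tag{12}$$
such that (3) holds for each $i$, with $\zeta$ in place of $p$. The coefficients of $A^i_t$ will be bounded independently of $\delta$, and $u^i_t$ will be $O(\Lambda)$.

This suffices. The functions $p\mapsto\delta^2A^i_t(\zeta_*+z/\delta)$ and the levels $\delta^2u^i_t$ also satisfy (3), and they and the slopes are $O(\delta)$. Lemma 1 then applies to each member. By (12), expenditures sum to $w$ and demands sum to $x$. Regular samples follow as in Step 5 of the proof of Theorem 1, starting from the shares $w/H$.

*Step 3: The affine functions.* Fix one expansion in base $N$ for each number in $[0,1]$. Write $\zeta=\sum_{j\ge1}N^{-j}d_j$ with $d_j\in\mathcal D$. Let $\zeta^{(j)}$ and $t^{(j)}$ be the truncations of $\zeta$ and $t$ after $j$ digits. Define
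$$B_{j,t}(q)=N^{-2j}f(d_j)+N^{-j}S'd_j\cdot(q-\zeta^{(j)}),\qquad A^i_t=\sum_{j\equiv i\ (\mathrm{mod}\ m)}B_{j,t}\quad(i\le m),$$
$$A^H_t(q)=R(0)\cdot q+\sum_{j\ge1}\big(R(t^{(j)})-R(t^{(j-1)})\big)\cdot(q-\zeta^{(j)}).$$
The first equation in (12) holds by construction.

Take $s\ne t$, and put $\Delta=|\zeta_s-\zeta_t|$ and $E^i=A^i_s(\zeta_s)-A^i_t(\zeta_s)$. For $i=H$, let $k$ be the first level at which the digits of $s$ and $t$ differ. For $i\le m$, let $k$ be the first level at which the digits of $\zeta_s$ and $\zeta_t$ differ. If there is no such level, then $A^i_s=A^i_t$ and (3) is trivial. Otherwise $\Delta\le\sqrt nN^{1-k}$.

We claim that, with $C_1$ independent of $N$,
$$|E^i|\le C_1N^{2-2k},\qquad|\nabla A^i_s-\nabla A^i_t|\le C_1N^{1-k}, \tag{13}$$
and that
$$E^i\le C_1N^{-k}(N^{-k}+\Delta), \tag{14}$$
except that (14) may fail when $i\le m$, $k\equiv i\pmod m$, and $d_k(s),d_k(t)$ have different colours.

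The terms with $j<k$ cancel. For $i=H$, the term of level $j$ has slope at most $CN^{-j}$, which gives both claims. For $i\le m$, the function $B_{j,t}$ has slope at most $CN^{1-j}$, and $|B_{j,t}(\zeta_t)|\le CN^{2-2j}$. This gives (13), and it bounds the terms with $j>k$ as in (14). Finally, with $d=d_k(s)$ and $d'=d_k(t)$,
$$B_{k,s}(\zeta_s)-B_{k,t}(\zeta_s)=N^{-2k}\big[f(d)-f(d')-S'd'\cdot(d-d')\big]+N^{-k}S'(d-d')\cdot(\zeta_s-\zeta_s^{(k)}).$$
If the colours agree, the bracket is non-positive by (11). The last term is bounded as in (14), because $N^{-k}|d-d'|\le\Delta+CN^{-k}$.

Choose an integer $G\ge2$ with $2C_1/(G-1)\le\gamma$. Call the pair $s,t$ *separated* for member $i$ if $d_k(s)$ and $d_k(t)$ are distinct, are congruent modulo $G$, and do not fall under the exception to (14). For a separated pair, $\Delta\ge(G-1)N^{-k}$. Then (14) gives $E^i\le\gamma\Delta^2$, and (13) gives the second inequality in (3).

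Let $h_j=MN^{-2j}$, with $M=2C_1N^{2m+2}/\gamma$. By (13), condition (3) also holds whenever $|u^i_s-u^i_t|\ge h_{k+m}/2$. It remains to choose utility levels satisfying (12) such that
$$|u^i_s-u^i_t|<h_{k+m}/2\ \Longrightarrow\ s,t\text{ are separated for member }i. \tag{15}$$

*Step 4: The utility levels.* Put $\beta=4G^{n+1}$ and $Y'=G^n\lceil\chi^{1/m}\rceil$. Since $\chi^{1/m}\le N^{2-\eta/m}$, we can fix $N$ so large that $2\beta^2Y'\le N^2-1$.

Write each colour with $m$ digits in base $\lceil\chi^{1/m}\rceil$. For $i\le m$, define labels $\ell^i_j\in\{0,\dots,Y'-1\}$ as follows. The label $\ell^i_j$ records $d_j$ modulo $G$. In addition, for each $l\equiv i\pmod m$, the labels $\ell^i_l,\dots,\ell^i_{l+m-1}$ each record one digit of the colour of $d_l$. Put
$$\tau^i_t=\sum_j\beta^2\ell^i_jh_j,\qquad W_t=\Lambda(\omega-\tfrac12)+\tfrac\theta2|\zeta-\zeta_*|^2-\sum_{i\le H}A^i_t(\zeta)-\sum_{i\le m}\tau^i_t .$$
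Apply Lemma 2 with $\lambda=1$, $Y=G^{n+1}$ and $V_t(y)=W_t+y$, where the $j$-th label is the $j$-th digit vector of $t$ modulo $G$. Set
$$u^H_t=W_t+y_t,\qquad u^1_t=\tau^1_t-y_t,\qquad u^i_t=\tau^i_t\quad(1<i\le m).$$
The second equation in (12) holds by construction.

*Step 5: Verification of (15).* Let $i\le m$. Then $u^i_t=\sum_jc_jh_j$, where $c_j=\beta^2\ell^1_j-\sigma_j$ for $i=1$ and $c_j=\beta^2\ell^i_j$ otherwise. The integer $c_j$ determines $\ell^i_j$, and it ranges over an interval shorter than $\beta^2Y'$. If the sequences of $s$ and $t$ first differ at $j$, then
$$|u^i_s-u^i_t|\ge h_j\Big(1-\frac{\beta^2Y'}{N^2-1}\Big)\ge h_j/2 .$$
The hypothesis of (15) therefore forces the labels to agree through level $k+m$. So $d_k(s)$ and $d_k(t)$ are congruent, and they have the same colour if $k\equiv i$. The pair is separated.

Let $i=H$. The hypothesis gives $|u^H_s-u^H_t|<h_k$. By Lemma 2, the $k$-th digit vectors of $s$ and $t$ are congruent, and $|y_s-y_t|\le2\beta^2MN^{-k}$. If $d_k(s)\ne d_k(t)$, the pair is separated.

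Suppose instead that $d_k(s)=d_k(t)$. Then the $k$-th digits of $\omega_s$ and $\omega_t$ differ by at least $G$, so $|\omega_s-\omega_t|\ge N^{-k}$. The digits of $\zeta$ agree through level $k$, so $\Delta\le\sqrt nN^{-k}$ and each $\tau^i$ changes by at most $h_k$. With (13) and the boundedness of the slopes, we find that all terms of $u^H$ other than $\Lambda\omega$ change by at most $C_2N^{-k}$ in total, where $C_2$ does not depend on $\delta$. Hence
$$|u^H_s-u^H_t|\ge(\Lambda-C_2)N^{-k}.$$
Choose $\delta$ so small that $\Lambda>C_2+M$. The right side then exceeds $h_k$, a contradiction. ∎

### Proof of Proposition 1

*(i)* On the subspace, $f(z)=z\cdot Sz/2$ satisfies (4). Hence $\nu(S,N)\ge cN^{n-k}$.

*(ii)* Enlarge the subspace by one dimension, to a space $F$ of dimension $n-k+1$. Let $J=(S-S^\top)/2$. The form $Jz\cdot z'$ vanishes on a hyperplane of $F$, so its rank on $F$ is zero or two. If it is zero, apply (i). Otherwise $Jz\cdot z'=a\det(\pi z,\pi z')$ on $F$, where $\pi$ is the orthogonal projection onto a plane in $F$. In this plane we use a very flat von Koch curve.

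Fix a small angle $\phi>0$, so that $r=1/(2\cos\phi)\in(\frac12,\frac23)$. Let $c_0$ be a unit segment. Obtain $c_{j+1}$ from $c_j$ by replacing each segment with the legs of an isosceles triangle of base angle $\phi$, placed on the left when $j$ is even and on the right when $j$ is odd. Parametrise each curve over $[0,1]$ at constant speed. Then $c_j$ has $2^j$ segments of length $r^j$, and $|c_{j+1}-c_j|\le\phi r^j$. The turning angle at each vertex alternates between $2\phi$ and $4\phi$ in absolute value.

Fix a level $Q$. Let $s<t$ be multiples of $2^{-Q}$, with $2^{-l}\le t-s<2^{1-l}$. On $[s,t]$, the curve $c_l$ has length between $r^l$ and $2r^l$, and its direction varies by at most $8\phi$. Since $|c_Q-c_l|\le3\phi r^l$, for small $\phi$ we have
$$|c_Q(t)-c_Q(s)|\ge r^l/2. \tag{16}$$

Let $\Gamma_j$ be the loop formed by $c_j$ on $[s,t]$ and its chord, and let $I_j=\oint_{\Gamma_j}\det(z,dz)$. The bound on directions gives $|I_l|\le C\phi r^{2l}$. For $j\ge l$, the loop $\Gamma_j$ has length at most $4\cdot2^{j-l}r^j$. Integration by parts gives
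$$|I_{j+1}-I_j|=\Big|\oint\det\big(\Gamma_{j+1}-\Gamma_j,\ d(\Gamma_{j+1}+\Gamma_j)\big)\Big|\le C\phi\,2^{j-l}r^{2j}.$$
As $2r^2<1$, we obtain $|I_Q|\le C\phi r^{2l}$.

On the vertices of $c_Q$, put $g(c_Q(t))=\int_0^t\det(c_Q,dc_Q)$. The last bound and (16) show that any two vertices satisfy
$$|g(z)-g(z')-\det(z',z)|\le C\phi|z-z'|^2 .$$
For points of $F$ that project to vertices, put $f(z)=z\cdot Sz/2+a\,g(\pi z)$. Then
$$f(z)-f(z')-Sz'\cdot(z-z')\le\tfrac12(z-z')\cdot S(z-z')+C|a|\phi|z-z'|^2\le0,$$
once $\phi$ is small enough, independently of $Q$.

Take the product of the vertices with a grid of spacing $r^Q$ in a unit cube of $F\cap\ker\pi$. This set is $S$-rational, uniformly bounded and $r^Q/2$-separated. It has at least $2^Qr^{-Q(n-k-1)}$ points. Dilating and letting $Q\to\infty$ gives
$$\kappa(S)\le k+1-\frac{\log2}{\log(1/r)}<k .$$

*(iii)* Suppose there are $j$ positive eigenvalues. Adding (4) for $(z,z')$ and $(z',z)$ gives $(z-z')\cdot S(z-z')\le0$. Projection onto the span of the remaining eigenvectors therefore shrinks distances within a rational set by at most a constant factor. Hence $\nu(S,N)\le CN^{n-j}$.

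*(iv)* The largest subspaces on which the form of $J$ vanishes have dimension $n-k$. Thus (i) gives $\kappa(J-\theta I)\le k$.

Fix an integer $B\ge2$. We claim that, for small $\theta$, every $(J-\theta I)$-rational subset of the unit cube lies within $1/B$ of an affine subspace of dimension $n-k$. Otherwise, take counterexamples with $\theta\to0$ and a Hausdorff limit $Z$ of a subsequence. Sum (4) around a triangle in both directions and pass to the limit. This gives $J(z'-z)\cdot(z''-z)=0$ for all $z,z',z''\in Z$. The affine span of $Z$ then has dimension at most $n-k$, a contradiction.

By translation and dilation, a rational set meets at most $CB^{n-k}$ of the $B^n$ equal subcubes of any cube, where $C$ depends only on $n$. Iterating gives $\kappa(J-\theta I)\ge k-\log C/\log B$ for small $\theta$. Since $B$ is arbitrary, the claim follows. ∎

### Proof of Corollary 2

*(i)* Let the household have $H'$ members. By (2), $S$ is symmetric and negative definite on $\ker R$, which has codimension at most $H'-1$. The same holds for $S+\theta I$ when $\theta$ is small. If $H'\le2H-2$, Proposition 1(i) gives $\kappa(S+\theta I)<2H-2$. If $H'=2H-1$ and $S$ is negative definite, Proposition 1(i) or (ii) gives the same inequality. Apply Theorem 2(ii).

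*(ii)* Every matrix is symmetric on a subspace of codimension at most $\lfloor n/2\rfloor$. Moreover, $\lfloor n/2\rfloor\le2H-2$ is equivalent to $L\le4H-2$. In that case we conclude as in (i).

Otherwise, take an antisymmetric $J$ of rank $2(2H-1)$. By Proposition 1(iv), $\kappa(J-2\theta I)>2H-2$ for small $\theta$. Choose $x_0$ and $b_0$ so that the demand $x_0+(J-\theta I)(p-p_0)$ is interior near $b_0$. Its Slutsky matrix is negative definite, and by Theorem 2(i) it is not locally $H$-rationalisable.

*(iii)* Apply Theorem 2(i) and Proposition 1(iii) to $S-\theta I$, and let $\theta\downarrow0$. ∎

### Proof of Proposition 2

Consider the $C^1$ map
$$\Phi(p,w^1,\dots,w^H)=\sum_ix^i(p,w^i)-x\Big(p,\sum_iw^i\Big),$$
defined on an open subset of $\mathbb R^{n+H}$. Each budget, with its shares, gives a zero of $\Phi$.

Near a zero at which $D\Phi$ has rank at least $H$, all zeros lie in a $C^1$ manifold of dimension $n$. Countably many such manifolds cover these zeros, so the corresponding budgets form a null set in $\mathbb R^{n+1}$. At almost every budget, $D\Phi$ therefore has rank at most $H-1$.

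At a zero, $\sum_ix^i=x$, and so for every $q\in\mathbb R^n$,
$$D\Phi\,(q,\ x^1\cdot q,\ \dots,\ x^H\cdot q)=\Big(\sum_iS_i-S\Big)q .$$
This proves the first claim. Since the $S_i$ are symmetric, the rank condition holds almost everywhere. By continuity of $S$, it holds everywhere. ∎
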